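\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vl}{\ensuremath{v\ell}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Ee}{\mathscr{E}}
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\ex}{\operatorname{ex}}

\newcounter{claim}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}{\par\medskip}

\title{The vertex leafage of chordal graphs via bipartite matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree model represents a chordal graph by subtrees of a host tree. The leafage
measures how few leaves the host tree can have, and the vertex leafage does the
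same for the subtrees. Chaplick and Stacho proved that any tree model can be
turned, in cubic time, into one of minimum leafage in which no subtree has
gained leaves. Their proof relies on the leafage algorithm of Habib and Stacho
and follows each subtree through its augmenting paths.

We give a short proof that does not use this algorithm. We encode clique trees
by tokens that can be placed independently of one another. One bipartite
matching then minimizes the leaves of the host tree, and returning some tokens
to their original positions takes care of all subtrees at once. We also simplify
the proofs of the other two theorems of Chaplick and Stacho: the
$n^{O(\ell)}$ algorithm for vertex leafage on graphs of leafage at most $\ell$,
and the NP-completeness of vertex leafage on split graphs.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and need not be connected. The
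subgraph of $G$ induced by $X$ is $G[X]$. The set of degree-one nodes of a tree
$T$ is $\Ll(T)$, so a one-node tree has no leaves. We abbreviate $\max(x,0)$ to
$x^+$.

A \emph{tree model} of $G=(V,E)$ consists of a \emph{host tree} $T$ and subtrees
$T_u$, $u\in V$, such that distinct vertices $u,v$ are adjacent exactly when
$T_u$ and $T_v$ share a node. The graphs that have tree models are the
\emph{chordal} graphs, those with no induced cycle longer than a triangle
\cite{buneman,gavril}.

\begin{definition}
Over all tree models of a chordal graph $G$, the minimum of $|\Ll(T)|$ is the
\emph{leafage} $\ell(G)$, and the minimum of $\max_u|\Ll(T_u)|$ is the
\emph{vertex leafage} $\vl(G)$.
\end{definition}

Leafage was introduced by Lin, McKee and West \cite{lmw}, and Habib and Stacho
\cite{hs} showed how to compute it in $O(n^3)$ time. The condition $\ell(G)\le2$
describes interval graphs, and $\vl(G)\le 2$ describes path graphs, which can be
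recognized in polynomial time \cite{gavril-path}. Chaplick and Stacho \cite{cs}
studied vertex leafage in general and obtained the following results, all of
which we prove here.

\begin{theorem}\label{thm:1}
Fix $k\ge3$. Deciding whether $\vl(G)\le k$ is NP-complete, even for split
graphs $G$ with $\vl(G)\le k+1$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\ell\ge2$. For an $n$-vertex chordal graph $G$ with $\ell(G)\le\ell$, the
number $\vl(G)$ and a tree model attaining it can be found in time $n^{O(\ell)}$.
\end{theorem}

\begin{theorem}\label{thm:3}
From a tree model $(T,\{T_u\}_{u\in V})$ of an $n$-vertex chordal graph
$G=(V,E)$, one can compute in $O(n^3)$ time a tree model
$(T^*,\{T^*_u\}_{u\in V})$ of $G$ with
\begin{compactenum}[(i)]
\item $|\Ll(T^*_u)|\le|\Ll(T_u)|$ for every $u\in V$, and
\item $|\Ll(T^*)|=\ell(G)$.
\end{compactenum}
\end{theorem}

\begin{corollary}\label{cor:4}
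Every chordal graph has a tree model that attains both its leafage and its
vertex leafage.
\end{corollary}

The main simplification concerns Theorem~\ref{thm:3}. The proof in \cite{cs}
takes two facts from \cite{hs}: applying a shortest augmenting path of token
moves yields a clique tree again, and a clique tree with no augmenting path is
optimal. It then analyzes how the degrees in a subtree change along such a path,
and builds an injection from the new leaves to the old ones. We need none of
these steps. Our proof of Theorem~\ref{thm:2} likewise avoids the auxiliary
chordal graph of \cite{cs} and its calls to the leafage algorithm. The only
results we use without proof are basic facts on clique trees, an algorithm for
bipartite matching, and the NP-completeness of {\sc Set Splitting}.

Several of our ideas come from earlier work. The decomposition of clique trees
by separators (Lemma~\ref{lem:blocks}) is due to Ho and Lee \cite{holee}; see
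also Hofer-Temmel and Lehner \cite{htl}. The use of tokens for the ends of
edges, and their improvement by matching-style augmentation, are due to Habib
and Stacho. Lemma~\ref{lem:tokens} is a reformulation of their characterization
of realizable token assignments \cite[Theorem~6]{hs}. We prove both lemmas in
full. Guessing the branch nodes in Theorem~\ref{thm:2}, and the double-star
reduction in Theorem~\ref{thm:1}, are ideas of \cite{cs}. What we add is the use
of tied and free tokens to obtain an ordinary matching problem, the step that
returns tokens to their original positions, and a change to the reduction that
forces the shape of the clique tree at once.

In \S\ref{sec:trees} we set up the encoding of clique trees.
Theorems~\ref{thm:1} and~\ref{thm:2} are proved in \S\ref{sec:npc} and
\S\ref{sec:xp}. Theorem~\ref{thm:3} and Corollary~\ref{cor:4} are proved in
\S\ref{sec:opt}, which depends only on \S\ref{sec:trees}. Some consequences
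follow in \S\ref{sec:end}.

\section{Clique Trees and Token Placements}\label{sec:trees}

Let $G=(V,E)$ be a chordal graph with $n$ vertices, and let $\C$ be its set of
maximal cliques. A \emph{clique tree} is a tree $T$ on $\C$ in which, for each
$u\in V$, the cliques containing $u$ induce a subtree $T_u$. These subtrees form
a tree model. We have $|\C|\le n$, and some clique tree can be found in linear
time \cite{bp}. A complete graph has a one-node model, which is optimal in every
respect, so we assume $|\C|\ge2$.

The following standard lemma lets us work with clique trees only.

\begin{lemma}\label{lem:contract}
Every tree model can be contracted to a clique tree without increasing the
number of leaves of the host tree or of any subtree.
\end{lemma}

\begin{proof}
The \emph{bag} of a node is the set of vertices whose subtrees contain it. Scan
the edges once, and contract an edge if the current bag at one end contains the
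bag at the other. This preserves the intersection graph and increases the number
of leaves of no tree. Bags only grow, while the intersection of the two bags at
a surviving edge stays fixed. So in the end adjacent bags are incomparable. Then
no bag lies in another, since it would also lie in the next bag on the path
between them. Every bag is a clique, and every clique lies in a bag by the Helly
property of subtrees. Hence the bags are the maximal cliques, each occurring
once.
\end{proof}

As in \cite{cs}, the time bound of Theorem~\ref{thm:3} refers to a contracted
model. Reading and contracting a larger one takes $O(n)$ extra time per node.

The \emph{label} of an edge $CD$ of a clique tree is $C\cap D$. Thus the edge
lies in $T_u$ exactly when its label contains $u$. For a clique $S$, possibly
empty, let $\C_S=\{C\in\C\mid S\subseteq C\}$. Join two members of $\C_S$ if
they share a vertex outside $S$. The components of the resulting graph are the
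\emph{$S$-blocks}, and $k_S$ is their number. A set of edges on $\C_S$
\emph{links the $S$-blocks} if it becomes a tree on the $k_S$ blocks when each
block is shrunk to a node.

\begin{lemma}\label{lem:blocks}
In every clique tree $T$, the edges labelled $S$ link the $S$-blocks. Replacing
them by any other set of edges that links the $S$-blocks gives a clique tree, in
which the new edges have label $S$.
\end{lemma}

\begin{proof}
The graph $T[\C_S]$ is a tree, being the intersection of $T$ and the subtrees
$T_u$, $u\in S$. Delete its edges labelled $S$. Each remaining edge has both
ends in one block. Conversely, if two members of $\C_S$ share a vertex
$u\notin S$, then the path between them lies in $T_u$ and so loses no edge. The
components that remain are therefore exactly the blocks, which gives the first
assertion.

It also follows that the replacement turns $T[\C_S]$ into another tree on
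$\C_S$. So $T$ remains a tree, and so does each $T_u$ with $u\in S$, as it
contains $T[\C_S]$. The new edges join different blocks and hence have label
$S$. For $u\notin S$, the subtree $T_u$ therefore neither gains nor loses an
edge.
\end{proof}

Call $S$ a \emph{separator} if $k_S\ge2$. By the lemma, the labels of every
clique tree are exactly the separators, and $S$ occurs $k_S-1$ times. We create
as many tokens as these edges have ends.

\begin{definition}
Each separator $S$ has $2k_S-2$ \emph{tokens} labelled $S$. For each $S$-block
there is one \emph{tied} token, whose \emph{range} is that block. The other
$k_S-2$ tokens are \emph{free} and have range $\C_S$. A \emph{placement} $f$
puts each token $t$ on a clique $f(t)$ in its range. It \emph{describes} a
clique tree $T$ if, for all $C$ and $S$, the number of tokens labelled $S$ on
$C$ equals the number of edges of $T$ labelled $S$ at $C$.
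\end{definition}

The definition of a placement imposes no condition that involves two tokens.
Nevertheless, every placement comes from a clique tree.

\begin{lemma}\label{lem:tokens}
Every clique tree is described by a placement, and every placement describes a
clique tree.
\end{lemma}

\begin{proof}
In a clique tree, the edges labelled $S$ have $2k_S-2$ ends, with at least one
in each $S$-block. Put each tied token on one such end in its block, and put the
free tokens on the remaining ends.

Conversely, take a placement and a separator $S$, and let $d_i$ count the tokens
labelled $S$ in the $i$th $S$-block. The $d_i$ are positive and sum to $2k_S-2$,
so they are the degrees of a tree on the blocks. (If $k_S>2$, choose $d_i=1$ and
$d_j\ge2$, join $i$ to $j$, delete $d_i$, decrease $d_j$ by one, and use
induction.) Attach the $d_i$ edge ends at the $i$th block to the cliques holding
its $d_i$ tokens, one end per token. The resulting edges link the $S$-blocks.
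Starting from any clique tree, substitute these edges by Lemma~\ref{lem:blocks},
one separator at a time.
\end{proof}

There are $2|\C|-2<2n$ tokens. Given one clique tree, we find their ranges in
$O(n^3)$ time by testing each label for containment in each clique and reading
off the blocks as in Lemma~\ref{lem:blocks}. Both constructions in
Lemma~\ref{lem:tokens} fit within the same bound.

Next we count leaves. Let $f[C]$ be the set of tokens that $f$ puts on $C$, and
let $f_u[C]$ consist of those whose label contains $u$. Call $C$ \emph{crowded}
if $|f[C]|\ge3$. Define the \emph{excess} of $f$, overall and at $u$, by
\[
\ex(f)=\sum_{C\in\C}\big(|f[C]|-2\big)^+,\qquad
\ex_u(f)=\sum_{C\in\C}\big(|f_u[C]|-2\big)^+ .
\]
Only crowded cliques contribute to these sums. A tree with at least two nodes
has $\sum_x(\deg x-2)=-2$, and hence has $2+\sum_x(\deg x-2)^+$ leaves. So if
$f$ describes $T$, then
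\begin{equation}\tag{$\star$}\label{eq:star}
|\Ll(T)|=2+\ex(f),\qquad |\Ll(T_u)|=2+\ex_u(f).
\end{equation}
The second formula assumes that $u$ lies in at least two maximal cliques. Any
other vertex has a one-node subtree in every clique tree, and we ignore such
vertices from now on when we apply \eqref{eq:star}.

Finally, give every maximal clique two \emph{seats}. Let $H$ be the bipartite
graph that joins each token to the seats of the cliques in its range. A matching
of $H$ places some of the tokens, at most two on each clique. As $H$ has $O(n)$
nodes, a maximum matching of $H$, or of any subgraph, can be found in
$O(n^{5/2})$ time \cite{hk}.

\section{Vertex Leafage on Split Graphs is NP-complete}\label{sec:npc}

We reduce from {\sc Set Splitting}: given a family $\Ee$ of nonempty subsets of
a set $W$, colour $W$ with two colours so that no member of $\Ee$ is
monochromatic. This is NP-complete for sets of size at most three
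\cite[problem SP4]{gj}, and hence for sets of size exactly $k$, for each fixed
$k\ge3$.\footnote{Add a set $Z$ of $2k-2$ new elements. Replace each $e\in\Ee$
by all $k$-sets $e\cup P$ with $P\subseteq Z$, and add all $k$-subsets of $Z$.
The latter are all split exactly when $Z$ has $k-1$ elements of each colour. In
that case the sets $e\cup P$ are all split exactly when $e$ is.}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:contract}, a clique tree serves as a certificate, so the
problem is in NP. Let $\Ee$ be a nonempty family of $k$-subsets of $W$. Form a
split graph $G$ with clique $K=W\cup\Ee$ and independent set
$\{a,b\}\cup\{v_w\mid w\in W\}$. Join $a$ and $b$ to all of $K$, and join $v_w$
to $w$ and to each $e\in\Ee$ that contains $w$. The maximal cliques are
\[
A=K\cup\{a\},\qquad B=K\cup\{b\},\qquad
Q_w=\{v_w,w\}\cup\{e\in\Ee\mid w\in e\}\quad(w\in W).
\]

\begin{claim}\label{cl:double}
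The clique trees of $G$ are exactly the trees formed by the edge $AB$ and, for
each $w\in W$, one of the edges $AQ_w$, $BQ_w$.
\end{claim}

In a clique tree, every node between $A$ and $B$ contains $W$. No $Q_w$ does, so
$AB$ is an edge. The subtree $T_w$ has just the nodes $A,B,Q_w$, so $Q_w$ is
adjacent to $A$ or $B$. This accounts for all $|W|+1$ edges. Conversely, each
such tree is a clique tree, since every vertex lies either in both $A$ and $B$
or in a single maximal clique. Thus (\ref{cl:double}) holds.

Clique trees therefore correspond to $2$-colourings of $W$, the colour of $w$
being the neighbour of $Q_w$. For $e\in\Ee$, the subtree $T_e$ consists of $A$,
$B$ and the $k$ leaves $Q_w$, $w\in e$. One of $A,B$ is a further leaf exactly
when $e$ is monochromatic. All other subtrees have at most two leaves. By
Lemma~\ref{lem:contract}, we conclude that $\vl(G)\le k+1$, and that
$\vl(G)\le k$ if and only if some colouring splits every member of $\Ee$.
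\end{proof}

\section{Vertex Leafage with Bounded Leafage}\label{sec:xp}

By \eqref{eq:star}, all leaf counts are determined by the tokens on crowded
cliques. We guess where these tokens are, and place the rest by a matching. The
proof uses Corollary~\ref{cor:4}, which is established in \S\ref{sec:opt}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Try every way of choosing at most $3(\ell-2)$ tokens and putting them on cliques
in their ranges. In each trial, look for a matching of $H$ that seats all the
other tokens at cliques not yet used. If there is one, we have a placement, and
Lemma~\ref{lem:tokens} gives a clique tree. Among these trees, output one that
minimizes $\max_u|\Ll(T_u)|$. There are at most $(2n^2)^{3(\ell-2)}$ trials,
each taking $O(n^3)$ time.

It remains to show that some trial attains $\vl(G)$. By Corollary~\ref{cor:4}
and Lemma~\ref{lem:contract}, some clique tree attains both $\ell(G)$ and
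$\vl(G)$. Let $f$ describe it, so that $\ex(f)\le\ell-2$. Since $d\le3(d-2)$ for
$d\ge3$, at most $3(\ell-2)$ tokens lie on crowded cliques of $f$. Consider the
trial that places exactly these tokens as $f$ does. The rest of $f$ shows that
the required matching exists. Whichever matching is found, the resulting
placement $g$ has the same crowded cliques as $f$, with the same tokens on each.
Hence $\ex_u(g)=\ex_u(f)$ for all $u$, and \eqref{eq:star} completes the
proof.\footnote{The arXiv version of \cite{cs} bounds the number of edges at
branch nodes by $\ell-2$. The star with three leaves shows that a factor of $3$
is needed there too. Only the constant in the exponent is affected.}
\end{proof}

\section{Optimum Leafage with No Subtree Gaining Leaves}\label{sec:opt}

We first minimize the leaves of the host tree with no regard for the subtrees,
and then repair the result.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
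By Lemma~\ref{lem:contract} we may assume that $T$ is a clique tree. Let $f$ be
a placement describing $T$, and call $f(t)$ the \emph{home} of the token $t$.
The algorithm has three steps.
\medskip
\begin{compactenum}[1.]
\item Find a maximum matching of $H$. Let $g$ put each matched token on the
clique where it is seated, and each unmatched token at home.
\item While a crowded clique of $g$ holds a token that is not at home, send that
token home.
\item Output a clique tree $T^*$ described by $g$, using Lemma~\ref{lem:tokens}.
\end{compactenum}
\medskip
Each token moves at most once in Step~2, so the total time is $O(n^3)$.

\begin{claim}\label{cl:min}
After Step~1, and throughout Step~2, $g$ is a placement of minimum excess.
\end{claim}

Suppose that the maximum matching misses $r$ tokens. The matched tokens produce
no excess and each further token adds at most one, so $\ex(g)\le r$ after
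Step~1. For any placement $h$, seating $\min(2,|h[C]|)$ of the tokens on each
clique $C$ gives a matching that misses $\ex(h)$ tokens. Hence $\ex(h)\ge r$,
and $g$ has minimum excess. A move in Step~2 lowers the excess by one at the
crowded clique, and raises it by at most one at the token's home. So the excess
stays minimum, and (\ref{cl:min}) holds.

By Lemmas~\ref{lem:contract} and~\ref{lem:tokens} and by \eqref{eq:star}, the
minimum excess is $\ell(G)-2$. Thus $|\Ll(T^*)|=\ell(G)$, which is (ii).

When Step~2 stops, every crowded clique $C$ of $g$ satisfies
$g[C]\subseteq f[C]$, and so $g_u[C]\subseteq f_u[C]$ for every $u$. The other
cliques contribute nothing to $\ex_u(g)$. Therefore $\ex_u(g)\le\ex_u(f)$, term
by term, and (i) follows from \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:4}]
Apply Theorem~\ref{thm:3} to a tree model that attains $\vl(G)$.
\end{proof}

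\section{Concluding Remarks}\label{sec:end}

The proof of (\ref{cl:min}) also reproves the theorem of \cite{hs} that leafage
is computable in $O(n^3)$ time, and it gives a formula. If $G$ is not complete
and $\mu(H)$ is the size of a maximum matching of $H$, then
\[
\ell(G)=2|\C|-\mu(H).
\]
Applying Theorem~\ref{thm:3} to a model whose subtrees are paths recovers
another result of \cite{cs}: every path graph has a path model with only
$\ell(G)$ leaves in the host tree.

Our algorithm for Theorem~\ref{thm:2} still enumerates the crowded cliques. It
does not answer the question of Chaplick and Stacho whether vertex leafage is
fixed-parameter tractable when parameterized by leafage.

\begin{thebibliography}{99}
\small

\bibitem{bp}
J.~R.~S. Blair and B.~Peyton.
An introduction to chordal graphs and clique trees.
In \emph{Graph Theory and Sparse Matrix Computation}, IMA Vol. Math. Appl. 56,
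Springer, 1993, 1--29.

\bibitem{buneman}
P.~Buneman.
A characterisation of rigid circuit graphs.
\emph{Discrete Math.} 9 (1974), 205--212.

\bibitem{cs}
S.~Chaplick and J.~Stacho.
The vertex leafage of chordal graphs.
arXiv:1104.2524 (2011). Journal version: \emph{Discrete Appl. Math.} 168 (2014),
14--25.

\bibitem{gj}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
Freeman, 1979.

\bibitem{gavril}
F.~Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{J. Combin. Theory Ser. B} 16 (1974), 47--56.

\bibitem{gavril-path}
F.~Gavril.
A recognition algorithm for the intersection graphs of paths in trees.
\emph{Discrete Math.} 23 (1978), 211--227.

\bibitem{hs}
M.~Habib and J.~Stacho.
Polynomial-time algorithm for the leafage of chordal graphs.
In \emph{Algorithms -- ESA 2009}, LNCS 5757, Springer, 2009, 290--300.

\bibitem{holee}
C.-W. Ho and R.~C.~T. Lee.
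Counting clique trees and computing perfect elimination schemes in parallel.
\emph{Inform. Process. Lett.} 31 (1989), 61--68.

\bibitem{htl}
C.~Hofer-Temmel and F.~Lehner.
Clique trees of infinite locally finite chordal graphs.
arXiv:1311.7001 (2013).

\bibitem{hk}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM J. Comput.} 2 (1973), 225--231.

\bibitem{lmw}
I.-J. Lin, T.~A. McKee and D.~B. West.
The leafage of a chordal graph.
\emph{Discuss. Math. Graph Theory} 18 (1998), 23--48.

\end{thebibliography}

\end{document}
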